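\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\st}{\mathcal E_{\rm st}}
\newcommand{\fl}{\mathcal E_{\rm fl}}
\newcommand{\one}{\mathbf 1}

\title{\bf Algebraicity and holonomy\\ for generating trees with polynomial rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider generating trees whose rules have polynomial multiplicities for large labels and are arbitrary for small ones. They include the factorial rules, known to give algebraic generating functions. We determine exactly which of them are algebraic. In each remaining ECO-system, one jump $k\to k+d$ has a multiplicity linear in $k$. For these systems we give a necessary and sufficient condition for holonomy, which can be checked on the rules. It applies whenever $|d|\le1$ or there is no backward jump. In the other cases it assumes that $d$ is coprime to the longest jump in the opposite direction.
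\end{abstract}

\section{Introduction}

Many combinatorial classes can be grown one size at a time, in such a way that the future of an object depends only on an integer, its label. The growth is then summarized by an axiom $(s)$ and by rules
\[
(k)\leadsto\prod_{j\ge0}(j)^{\pi(k,j)},
\]
meaning that a node labeled $k$ has $\pi(k,j)$ children labeled $j$, finitely many in all. The nodes at level $n$ of this \emph{generating tree} correspond to the $n$-step walks on $\mathbb N$ that start from $s$ and can go from $k$ to $j$ in $\pi(k,j)$ ways. When a node labeled $k$ has exactly $k$ children, one speaks of an \emph{ECO-system}~\cite{ECO}.

Banderier, Bousquet-M\'elou, Denise, Flajolet, Gardy and Gouyou-Beauchamps~\cite{six} related the shape of the rules to the nature of the generating function. Their central result is that \emph{factorial} rules, where the children of $(k)$ form a finite modification of the interval $[0,k]$, give algebraic series. Their kernel method was later extended to other infinite sets of jumps~\cite{BM}, to nonlinear equations~\cite{BMJ}, and to systems of equations~\cite{NY,BD}. All these results are sufficient conditions for algebraicity.

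Less is known on the transcendental side. Five ECO-systems with bounded jumps are treated one by one in~\cite[\S4.2]{six}. Three are holonomic and two are not, and the authors point out that they lack a criterion separating the two behaviours. Some individual nonholonomic cases, such as the Bell numbers, are well understood~\cite{Klazar}. Recently Omelchenko~\cite{Om} obtained integral equations for Motzkin paths with affine weights, and identified conditions under which the effect of the boundary simplifies. To our knowledge, no general holonomy criterion has been given. The next example shows that it has to take the small labels into account.

\begin{example}\label{ex:two} \emph{Two systems that differ in one rule.}
Take the axiom $(2)$ and the rule $(k)\leadsto(k-1)(k+1)^{k-1}$ for $k\ge2$. Adding $(1)\leadsto(1)$ gives the sequence $1,2,4,11,41,\dots$, which will turn out to be holonomic. Adding $(1)\leadsto(2)$ instead gives $1,2,4,12,44,\dots$, which is not.
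\end{example}

We call a system \emph{polynomial} if there are integers $r,a,b\ge0$ and polynomials $\rho_j,\beta,\pi_e$ such that, for all large $k$,
\begin{equation}\label{poly}
(k)\leadsto\prod_{0\le j<r}(j)^{\rho_j(k)}\prod_{r\le j<k-b}(j)^{\beta(k,j)}\prod_{e=-b}^{a}(k+e)^{\pi_e(k)}.
\end{equation}
The finitely many remaining rules are arbitrary. This class contains all factorial walks, modified at either end of the interval. It also contains every system with infinitely many labels in the catalog that closes~\cite{six}. We obtain the following results.

\begin{itemize}
\item[---] \emph{Algebraic systems} (Theorem~\ref{alg}). A polynomial system with infinitely many labels is algebraic if and only if the multiplicities outside the first product of~\eqref{poly} depend only on the length of the jump. Every other polynomial ECO-system has exactly one \emph{heavy} jump $k\to k+d$, of multiplicity $k+O(1)$.
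\item[---] \emph{Holonomic systems} (Theorem~\ref{hol}). A system with one heavy jump is holonomic only if no jump to a fixed label lets the walk start afresh. In addition, either $d>0$ and there is no backward jump, or $d=\pm1$ is the only jump in its direction and the small labels satisfy an explicit condition. These conditions are also sufficient. Necessity is proved under the coprimality hypothesis mentioned in the abstract.
\end{itemize}

The sufficiency part of Theorem~\ref{alg} is a modest extension of~\cite{six,BM}. Our main contribution is Theorem~\ref{hol}. Its proof rests on a matrix Riccati equation and on the algebraic independence of the entries of its solution. Scalar Riccati equations are classical for continued fractions~\cite{Magnus}, and the idea that nonlinearity obstructs holonomy goes back to Harris and Sibuya~\cite{HS}. The differential module that we use is a Fourier transform of the kind studied by Katz~\cite{Katz}, and we rely on one of his theorems.

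\paragraph{Notation.}
Let $f_{n,k}$ be the number of nodes labeled $k$ at level $n$, and $f_n=\sum_kf_{n,k}$. We write $F_k(z)=\sum_nf_{n,k}z^n$, $F(z,u)=\sum_kF_k(z)u^k$ and $F(z)=F(z,1)$. A series is \emph{holonomic} if it satisfies a nonzero linear differential equation with polynomial coefficients. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

If finitely many labels occur in the tree, then $F(z)$ is rational. \emph{We assume throughout that infinitely many labels occur.} In particular, $\pi_e\neq0$ for some $e>0$.

\section{Polynomial walks and algebraic systems}

\begin{theorem}\label{alg}
For a polynomial system, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $F(z)$ is algebraic;
\item[\rm(ii)] $F(z)$ has a positive radius of convergence;
\item[\rm(iii)] every $\pi_e$ is constant, and $\beta(k,j)$ is a polynomial in $k-j$.
\end{itemize}
When they hold, $F(z,u)$ is algebraic as well.
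\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If (iii) fails, there is an integer $e$ such that $\pi(k,k+e)$ is eventually a nonconstant polynomial in $k$, and thus tends to infinity. Reach a large label, and then repeat a block made of $|e|+1$ forward jumps followed by the jump $e$. Each block raises the label, so the number of ways of performing the $i$th block tends to infinity with $i$. Hence (ii) fails.

Assume (iii). Let $M$ be the linear map $u^k\mapsto\sum_j\pi(k,j)u^j$, so that $F(z,u)=u^s+zMF(z,u)$. For $e\le a$, let $p_e$ be the eventual value of $\pi(k,k+e)$. Since $p_e$ is polynomial in $e$ for $e<-b$, the series $P(u)=\sum_ep_eu^e$ is the expansion at infinity of a rational function $A(u)/D(u)$, with $D$ monic.

For large $k$, the series $Mu^k-u^kP(u)$ involves only exponents less than $r$. So the polynomials $D\,Mu^k-Au^k$ have bounded degree, and therefore $(D-zA)F(z,u)$ has bounded degree in $u$.

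By Hensel's lemma, $D-zA=K_0K_1$ in $\Q[[z]][u]$, where $K_0$ is monic, $K_0\equiv D$ and $K_1\equiv1$ modulo $z$. The coefficients of $K_0$ and $K_1$ are algebraic, since $K_0$ collects some of the roots of $D-zA$. As $\deg_u(K_0-D)<\deg D$, induction on the power of $z$ shows that $K_1F$ has bounded degree in $u$. Hence
\[
F(z,u)=\sum_{i=0}^{\delta}N_i(z)\,\frac{u^i}{K_1},
\qquad\text{and}\qquad
\sum_{i=0}^{\delta}N_i(z)\,(1-zM)\frac{u^i}{K_1}=u^s.
\]
Extract the coefficient of each $u^j$ from the second identity. For fixed $j$, the number $\pi(k,j)$ is eventually polynomial in $k$. So $[u^j]M(u^i/K_1)$ is a finite linear combination of coefficients of $u^i/K_1$ and of its $u$-derivatives at $u=1$, and is algebraic.

We have obtained a linear system for the $N_i$ with algebraic coefficients. It has full column rank because $1-zM$ is injective. By Cramer's rule the $N_i$ are algebraic, and so are $F(z,u)$ and $F(z)$.
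\end{proof}

The requirement that $(k)$ have $k$ children leaves only three possibilities.

\begin{proposition}\label{three}
In a polynomial ECO-system, $\beta$ is constant and exactly one of the following holds: $\beta=1$; one $\rho_j(k)$ is $k+O(1)$; one $\pi_d(k)$ is $k+O(1)$. All other multiplicities are constant, and $\beta=0$ in the last two cases. The series $F(z)$ is algebraic in the first two cases and transcendental in the third.
\end{proposition}

\begin{proof}
Suppose $\beta\ne0$ has total degree $\delta$ and top homogeneous part $\beta_\delta$. Then $\beta_\delta(1,t)\ge0$ on $[0,1]$, so the middle product of~\eqref{poly} contributes a number of children of order $k^{\delta+1}$. Hence $\delta=0$. Likewise the $\rho_j$ and $\pi_e$ have degree at most $1$. Their coefficients of $k$, together with $\beta$, are nonnegative integers with sum $1$. Theorem~\ref{alg} gives the last statement.
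\end{proof}

\section{Transcendental systems}

\subsection{The holonomy criterion}

We now study the third case, in a slightly more general form. A system is \emph{heavy} if, for large $k$,
\begin{equation}\label{heavy}
(k)\leadsto\prod_{0\le j<r}(j)^{\rho_j}\prod_{e=-b}^{a}(k+e)^{\pi_e(k)},
\qquad \pi_e(k)=p_e+qk\,[e=d],
\end{equation}
with integers $\rho_j$, $p_e$, $q\ge1$ and $-b\le d\le a$. The steps of the first product are the \emph{resets}, and the others are the \emph{jumps}. We take $a$ and $b$ minimal, so that $a\ge1$, $\pi_a\ne0$, and either $b=0$ or $\pi_{-b}\neq0$. Note that $p_e\ge0$ for $e\ne d$. A reset is \emph{live} if infinitely many labels can be reached from its target.

For $d\neq0$, let $\ell$ be the length of the longest jump opposite to $d$. Thus $\ell=b$ if $d>0$, and $\ell=a$ if $d<0$. Our hypothesis is
\begin{equation}\tag{C}\label{C}
d=0,\qquad\text{or}\qquad b=0,\qquad\text{or}\qquad\gcd(\ell,d)=1.
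\end{equation}
It always holds when $|d|\le1$.

Suppose that $b\ge1$, that $k_0=-p_d/q$ is an integer, and that $d=-b=-1$ or $d=a=1$. The \emph{reference walk} then lives on the integers $k\ge k_0$ if $d=-1$, and on the integers $k>k_0$ if $d=1$. From each of them it makes the jump $e$ with multiplicity $\pi_e(k)$, except that jumps leaving this range are deleted. For nearest-neighbour walks, these two boundaries correspond to the two special conditions of~\cite{Om}.

Fix a large $m$. For $m-a\le j<m\le k<m+b$, count by length the walks from $k$ to $j$ that stay below $m$ after their start. The system is \emph{transparent} if these $ab$ rational series are the same as for the reference walk. The proof below shows that, in the absence of live resets, the choice of $m$ is immaterial.

\begin{theorem}\label{hol}
For a heavy system satisfying~\eqref{C}, the series $F(z)$ is holonomic if and only if there is no live reset and one of the following holds:
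\begin{itemize}
\item[\rm(a)] $d>0$ and $b=0$;
\item[\rm(b)] $b\ge1$, $q$ divides $p_d$, either $d=-b=-1$ or $d=a=1$, and the system is transparent.
\end{itemize}
\end{theorem}

\begin{proof}[Proof for $d=0$]
We use a growth argument, as is done for the Bell and Bessel numbers in~\cite{six}. A walk with $i$ steps other than loops stays below $c(i+1)$ for some constant $c$, and each of these $i$ steps offers boundedly many choices. Hence $f_n\le c_1^n\max_{i\le n}(i+1)^{n-i}$. Separating $i\le\varepsilon n$ from $i>\varepsilon n$ gives $f_n^{1/n}=o(n)$.

On the other hand, a walk can reach a large label, make $\lfloor n/\log n\rfloor$ forward jumps, and then loop. This gives $\log f_n\ge(1-o(1))\,n\log n$.

So $\sum f_nz^n/n!^{\tau}$ has radius of convergence $0$ for $\tau<1$, and $\infty$ for $\tau\ge1$. For a divergent holonomic series, this radius is finite and nonzero for some rational $\tau>0$ (Perron, Ramis~\cite{Ramis}). Thus $F(z)$ is not holonomic.
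\end{proof}

In the rest of this section, $d\ne0$ and~\eqref{C} holds.

\subsection{A differential module}

Put $x=1/z$, $\K=\C(x)$ and $\widehat\K=\C((z))$. A prime denotes $d/dx$, and a hat over a $\K$-space denotes extension of scalars to $\widehat\K$.

A \emph{module} is a finite-dimensional vector space with a connection $\nabla$. It is \emph{trivial} if it has a basis killed by $\nabla$. Its formal solutions at $x=\infty$ carry factors $e^Q$, with $Q$ a polynomial in a root of $x$, and the degrees of these $Q$ are its \emph{slopes}. Over $\widehat\K$, a module splits according to its slopes, and there is no nonzero morphism between different slopes. The multiplicity of a slope is divisible by its denominator. See~\cite[Ch.~3]{vdPS} for these facts.

On sequences $(y_k)_{k\in\Z}$, define
\[
(Ly)_k=\sum_e\pi_e(k-e)\,y_{k-e},\qquad (\nabla y)_k=y_k'+\frac{y_{k+d}}{qd}.
\]
If $y$ is identified with $\sum y_ku^k$, then
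\[
L=qu^{d+1}\partial_u+\sum_e p_eu^e,\qquad \nabla=\partial_x+\frac{u^{-d}}{qd}.
\]
Since $[\partial_x,x]=1=[u^{-d}/(qd),L]$, \emph{the operators $\nabla$ and $x-L$ commute}.

A \emph{germ} is a sequence considered for large $k$ only. The $\K$-valued germs such that $(x-L)y=0$ therefore form a module $V$. It has dimension $a+b$, with coordinates $y_{m-a},\dots,y_{m+b-1}$ for any large $m$. If $b\ge1$, the extreme coefficients of the recurrence are nonzero numbers. The matrix of $\nabla$ is then polynomial in $x$, so $V$ has no finite singularity.

Let $W\subset\widehat V$ be the submodule of germs that tend to $0$ $z$-adically.

For $b\ge1$ we also need the dual of $V$. Let $V^*$ be the space of germs satisfying $xw_k=\sum_e\pi_e(k)w_{k+e}$. This recurrence has the same form as that of $V$, with $(a,b,d,p_d)$ replaced by $(b,a,-d,p_d-qd)$. So $V^*$ is a module, with $(\nabla w)_k=w_k'-w_{k-d}/(qd)$.

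Given $y\in V$, take a representative $\hat y$ supported on large indices. Then $h=(x-L)\hat y$ has finite support, and $\langle y,w\rangle=\sum_kh_kw_k$ does not depend on the representative. Since $\nabla$ commutes with $x-L$, we have $\langle y,w\rangle'=\langle\nabla y,w\rangle+\langle y,\nabla w\rangle$. Truncating $y$ at $m$ gives
\begin{equation}\label{flux}
\langle y,w\rangle=\sum_{k<m\le j}\pi_{j-k}(k)\,y_kw_j-\sum_{j<m\le k}\pi_{j-k}(k)\,y_kw_j .
\end{equation}
Both sums are triangular bilinear forms with nonzero diagonal, so the pairing is perfect.

\begin{lemma}\label{slopes}
The space $W$ has dimension $a$. The module $V$ has $\ell$ \emph{steep} slopes, equal to $1+|d|/\ell$. The leading coefficients of their exponentials are $c\zeta^d$, where $c\ne0$ and $\zeta$ ranges over the $\ell$th roots of unity. The other slopes, called \emph{flat}, are less than $1$. Finally, $W$ is the flat part of $\widehat V$ if $d>0$, and the steep part if $d<0$.
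\end{lemma}

\begin{proof}
Given $y_{m-a},\dots,y_{m-1}$, the equations $y_k=z(Ly)_k$ for $k\ge m$ have a unique $z$-adically bounded solution, found by iteration. As $L$ raises indices by at most $a$, the datum $y_j$ contributes to $y_k$ with a factor $O(z^{(k-j)/a})$. So this solution tends to $0$, and $\dim W=a$.

Put $\tilde y_k=x^{k/a}y_k$. If $\tilde y_{m-a},\dots,\tilde y_{m-1}$ are $O(1)$, then so are all later $\tilde y_k$, and
\[
\tilde y_k=\pi_a(k-a)\,\tilde y_{k-a}+O(z^{1/a}).
\]
Use $a$ consecutive values $\tilde y_k$ as coordinates on $W$. Shifting this window is then given by a matrix that is $O(1)$ and invertible modulo $z^{1/a}$. Since $x^{k/a}y_{k+d}=x^{-d/a}\tilde y_{k+d}$, the matrix of $\nabla$ on $W$ is
\[
x^{-d/a}\bigl(C+O(z^{1/a})\bigr)+O(z),
\]
with $C$ constant. If $d>0$, the slopes of $W$ are thus at most $1-d/a$. If $d<0$, then $\pi_a=p_a$ is constant and $qd\,C$ is the $d$th power of the companion matrix of $t^a-p_a$. This gives the stated exponentials.

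If $b=0$, then $W=\widehat V$ and we are done. Otherwise, let $W^*$ be the submodule of germs of $\widehat{V^*}$ that tend to $0$. It has dimension $b$, and letting $m\to\infty$ in~\eqref{flux} shows that it is orthogonal to $W$. So $\widehat V/W$ is dual to $W^*$, to which the first part applies with $d$ replaced by $-d$.
\end{proof}

Call a germ \emph{special} if it extends to a solution of $(x-L)y=0$ on $\Z$ that vanishes for $k\ll0$. Let $k_0$ be the lowest index of a nonzero solution of this kind. The equation at $k_0-b$ forces $b\geq1$ and $\pi_{-b}(k_0)=0$. Hence \emph{the special germs form a space of dimension at most $1$, which is zero unless $d=-b$ and $q\mid p_d$}.

\begin{lemma}\label{sub}
Let $b\ge1$. Either $V$ is irreducible, or it has exactly one proper nonzero submodule $V'$. In the latter case $q\mid p_d$, and one of the following holds:
\begin{itemize}
\item[---] $d=-b$, and $V'$ is trivial of dimension $1$, spanned by a special germ;
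\item[---] $d=a$, and $V/V'$ is trivial of dimension $1$.
\end{itemize}
\end{lemma}

\begin{proof}
A module without finite singularities whose slopes are all less than $1$ is trivial. Indeed, Deligne's formula~\cite[\S2.9]{Katz} states that $\dim H^0-\dim H^1$ on the affine line is the dimension minus the sum of the slopes. This yields a nonzero vector killed by $\nabla$. One concludes by induction, since polynomials have polynomial primitives.

Suppose that $y\in V$ and $\nabla y=0$. The $y_k$ are then polynomials, and $y_{k+d}=-qd\,y_k'$. If $d>0$, this forces $y=0$. If $d<0$, use this relation to extend $y$ to all of $\Z$. The extension vanishes for $k\ll0$. The sequence $(x-L)y$ is killed by $\nabla$ and vanishes for large $k$, so it is zero. Thus $y$ is special.

By duality it suffices to prove the lemma for $d<0$. By~\eqref{C} and Lemma~\ref{slopes}, the steep part of $\widehat V$ is irreducible. So for any proper nonzero submodule $V'$, either $V'$ or $V/V'$ has only flat slopes, and is trivial. In the second case $V^*$, whose heavy jump is positive, would contain a nonzero vector killed by $\nabla$. This is impossible. So $V'$ is trivial, and it is the line of special germs.
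\end{proof}

To sum over all endpoints, we enlarge $V$. Let $E$ be the space of germs $(S_k)$ whose differences $y_k=S_k-S_{k+1}$ belong to $V$, with the same formula for $\nabla$. It is an extension
\[
0\to\K\one\to E\to V\to0,
\]
where $\one$ is the constant germ. As $\nabla\one=\one/(qd)$, the line $\K\one$ has slope exactly $1$. If $b\ge1$, then $E$ has no finite singularity. We regard $W$ as a submodule of $\widehat E$ by setting $S_k=\sum_{j\ge k}y_j$.

\begin{lemma}\label{nonsplit}
If a submodule $E'$ of $E$ does not contain $\one$, its image in $V$ consists of special germs.
\end{lemma}

\begin{proof}
For $y\in\widehat V$, take a representative $\hat y$ vanishing for $k\ll0$. Then $h=(x-L)\hat y$ is a Laurent polynomial in $u$. Define
\[
\Theta(h)=\bigl((x-L)^{-1}h\bigr)\big|_{u=1}=\sum_{n\ge0}z^{n+1}(L^nh)\big|_{u=1},
\qquad
\theta(y)_k=\Theta(h)-\sum_{j<k}\hat y_j.
\]
The germ $\theta(y)$ does not depend on the representative, and $\theta$ is a section of $\widehat E\to\widehat V$. It commutes with $\nabla$, because $\nabla$ commutes with $(x-L)^{-1}$ and becomes $\partial_x+1/(qd)$ at $u=1$.

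The module $E'$ embeds in $V$, so none of its slopes is $1$. The morphism $S\mapsto S-\theta(y)$ from $\widehat{E'}$ to $\widehat\K\one$ is therefore zero. Hence $\Theta(h)$ is rational for every $S\in E'$. After multiplying $S$ by a polynomial, we may assume that $h\in\C[x,u^{\pm1}]$ and $\Theta(h)\in\C[x]$.

Write $h=(x-L)g+h_0$, with $g\in\C[x,u^{\pm1}]$ and $h_0\in\C[u^{\pm1}]$. Then $\Theta(h)=g|_{u=1}+\Theta(h_0)$, so $(L^nh_0)(1)=0$ for all $n\ge0$. But if $h_0$ vanishes to order exactly $n\ge0$ at $u=1$, then $(L^nh_0)(1)=q^nh_0^{(n)}(1)\neq0$. So $h_0=0$, and $\hat y-g$ solves the recurrence on $\Z$.
\end{proof}

\subsection{A Riccati equation}

Fix a large $m$, and take as coordinates on $E$ the columns
\[
\mathbf y^-=(y_{m-a},\dots,y_{m-1})^{\sf T},\qquad
\mathbf y^+=(y_m,\dots,y_{m+b-1},S_m)^{\sf T}.
\]
The series $y_k=zF_k(z)$ satisfy $(x-L)y=0$ at all indices $k\ge m$, so they define an element of $W$. For $j<m$, they satisfy
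\[
xy_j=[j=s]+\sum_{k<m}\pi(k,j)\,y_k+\sum_{k=m}^{m+b-1}\pi_{j-k}(k)\,y_k+\rho_jS_m,
\]
where $\pi_e=0$ for $e<-b$ and $\rho_j=0$ for $j\ge r$. Solving these $m$ equations for $y_0,\dots,y_{m-1}$ gives
\[
\mathbf y^-=\sigma+\kappa\,\mathbf y^+,\qquad zF(z)=\mu+\lambda\,\mathbf y^+,
\]
for a column $\sigma$, a matrix $\kappa=O(z)$, a scalar $\mu$ and a row $\lambda$, all with entries in $\K$.

The first $b$ columns of $\kappa$ count the walks that start with a jump from $m,\dots,m+b-1$, then stay below $m$, and end in $[m-a,m-1]$. The last column counts the analogous walks that start with a reset. It vanishes if and only if there is no live reset.

Define the \emph{boundary subspace} $B=\{\mathbf y^-=\kappa\mathbf y^+\}\subset E$, and put $\mathbf v=\mathbf y^--\kappa\mathbf y^+$. On $W$ we have $\mathbf y^+=Y\mathbf y^-$ with $Y=O(z)$. Therefore $\widehat E=\widehat B\oplus W$, and $W$ is the graph $\mathbf y^+=X\mathbf v$ of the $(b+1)\times a$ matrix $X=Y(1-\kappa Y)^{-1}$. In particular,
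\begin{equation}\label{FX}
zF(z)=\mu+\lambda X\sigma.
\end{equation}
In the coordinates $(\mathbf v,\mathbf y^+)$, write
\[
\nabla=\partial_x+\begin{pmatrix}\Omega_1&N\\ \Omega_2&\Omega_3\end{pmatrix},
\]
with blocks defined over $\K$. The stability of $W$ under $\nabla$ reads
\begin{equation}\label{ric}
X'=XNX+X\Omega_1-\Omega_3X-\Omega_2 .
\end{equation}
This equation is linear, that is $N=0$, exactly when $B$ is a submodule.

\begin{proposition}\label{stable}
The subspace $B$ is a submodule if and only if there is no live reset and {\rm(a)} or {\rm(b)} holds.
\end{proposition}

\begin{proof}
If $B$ is a submodule, then $\widehat B\cong\widehat E/W$ has a slope equal to $1$. So $B$ does not embed in $V$, and it contains $\one$. Now $\one\in B$ means that the last column of $\kappa$ vanishes, that is, that no reset is live. Assume this from now on. If $b=0$, then $B=\K\one$ is a submodule.

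Let $b\ge1$. Then $B$ is a submodule if and only if its image $\bar B$ in $V$ is one. As $\dim\bar B=b$, Lemma~\ref{sub} shows that this requires $q\mid p_d$, and $d=-b=-1$ or $d=a=1$.

In these cases, let $\bar B_0\subset V$ be the corresponding space for the reference walk. It has dimension $b$. It consists of the germs of the sequences that satisfy $((x-L)y)_k=0$ at every state $k$ of that walk and vanish outside its range. We claim that it is a submodule.

If $d=-1$, then $\pi_{-1}(k_0)=0$, so these sequences are the solutions on $\Z$ supported in $k\ge k_0$. They are preserved by $\nabla$. If $d=1$, then $\pi_1(k_0)=0$, so the equations at the indices $k>k_0$ involve only the values at indices greater than $k_0$. The same is true of $(\nabla y)_k$ for $k>k_0$. The claim follows, since $\nabla$ commutes with $x-L$.

By the uniqueness in Lemma~\ref{sub}, $\bar B$ is a submodule if and only if $\bar B=\bar B_0$. This says that the first $b$ columns of $\kappa$ agree with those of the reference walk, which is transparency.
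\end{proof}

It remains to show that the quadratic term in~\eqref{ric} really destroys holonomy. This follows from the next result, proved in Section~\ref{sec:ind}.

\begin{proposition}\label{ind}
The $a(b+1)$ entries of $X$ are algebraically independent over $\K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{hol} for $d\ne0$]
If $N=0$, then $1$ and the entries of $X$ span a finite-dimensional $\K$-space closed under differentiation. By~\eqref{FX}, $F(z)$ is holonomic.

Suppose $N\ne0$. The series $F(z)$ is not rational, by Theorem~\ref{alg}, so $\lambda\ne0$ and $\sigma\ne0$. By Proposition~\ref{ind}, $\K[X]$ is a polynomial ring. By~\eqref{ric}, the $j$th derivative of $\mu+\lambda X\sigma$ has degree at most $j+1$ in this ring, and its part of degree $j+1$ is
\[
j!\,\lambda(XN)^jX\sigma .
\]
This polynomial is not zero. Indeed, substituting for $X$ the product of a generic column $v$ and a generic row $\phi$ gives $j!\,(\lambda v)(\phi Nv)^j(\phi\sigma)$.

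The derivatives of $zF(z)$ thus have distinct degrees, and are linearly independent over $\K$. So $F(z)$ is not holonomic. Proposition~\ref{stable} completes the proof.
\end{proof}

\subsection{Algebraic independence}\label{sec:ind}

We use Picard--Vessiot theory~\cite{vdPS} and the following result, in which we have merged the last few exceptional cases.

\medskip\noindent
{\bf Katz's theorem} \cite[Theorem~2.8.1]{Katz}. {\it Consider an irreducible module over $\K$ with connected differential Galois group. Assume that its highest slope at infinity is positive, has denominator $\ell$, and occurs with multiplicity $\ell$. If $\ell$ is odd, the derived group is $SL$. If $\ell$ is even, it is $SL$, $SO$ or $Sp$, unless $\ell=6$. When $\ell=6$, it may also be $G_2$ in dimension $7$, ${\rm Spin}_7$ in dimension $8$, or the image of a product of groups taken among $SL_2$, $SL_3$, $SL_4$ and $Sp_4$.}

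\begin{proof}[Proof of Proposition~\ref{ind}]
Let $\cE$ be the space of formal solutions of $E$ at infinity. Let $G\subset GL(\cE)$ be the Galois group over $\K$, and $\mathfrak g$ its Lie algebra. The $G$-stable subspaces of $\cE$ correspond to the submodules of $E$.

The group $G$ contains the formal monodromy $\gamma$ and the exponential torus $T$, whose weights are the exponentials $e^Q$. For each $\alpha>0$, the Lie algebra of $T$ contains the map that multiplies a solution of weight $e^Q$ by the coefficient of $x^\alpha$ in $Q$. Decompose
\[
\cE=\st\oplus\fl\oplus\cC
\]
into the steep part, the flat part, and the line $\cC$ of solutions in $\K\one$. The solutions lying in $W$ form the space $\cW=\fl$ if $d>0$, and $\cW=\st$ if $d<0$.

The entries of $X$ belong to the Picard--Vessiot field, and $g\in G$ fixes them if and only if $g\cW=\cW$. Their transcendence degree is thus the dimension of the orbit of $\cW$. We have to prove that
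\begin{equation}\label{onto}
\mathfrak g\to\Hom(\cW,\cE/\cW)\quad\text{is onto.}
\end{equation}

\emph{The case $b=0$.} Here $\cE=\fl\oplus\cC$. Taking $\alpha=1$ shows that the projection $P$ onto $\cC$ lies in $\mathfrak g$. Let $\mathfrak n$ be the set of elements of $\mathfrak g$ that kill $\cC$ and map $\cE$ into $\cC$. It is stable under conjugation by $G$, and contains $gPg^{-1}-P$ for all $g\in G$.

So the common kernel $\cE_0$ of $\mathfrak n$ is $G$-stable, it contains $\cC$, and $P$ commutes with $G$ on it. Hence $\cE_0\cap\fl$ is $G$-stable. It is zero by Lemma~\ref{nonsplit}, as there is no nonzero special germ. Therefore $\mathfrak n=\Hom(\fl,\cC)$, which proves~\eqref{onto}.

\medskip
\emph{The case $b\ge1$.} Now $E$ has no finite singularity, so its solutions are entire and $G$ is connected. Write $G=G_0\ltimes U$, where $U$ is the unipotent radical, with Lie algebra $\mathfrak u$, and $G_0\supset T$ is reductive. By Lemma~\ref{sub}, there is a decomposition of $G_0$-modules
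\[
\cE=\cV\oplus\cN\oplus\cC .
\]
Here $\cV\supset\st$ is irreducible, and $\cN$ is zero or a trivial line. The summands are pairwise nonisomorphic, and $\fl=\cV_{\rm fl}\oplus\cN$ with $\cV_{\rm fl}=\cV\cap\fl$. We treat $\mathfrak u$ and $G_0$ in turn.

\smallskip
\emph{Step 1: the unipotent radical.} If $\cN=0$, then $\mathfrak u$ is a submodule of the irreducible $G_0$-module $\Hom(\cV,\cC)$. It is nonzero by Lemma~\ref{nonsplit}, since $\dim V\ge2$. So $\mathfrak u=\Hom(\cV,\cC)$.

Let $\cN\ne0$ and $d<0$. The special germ $y$ killed by $\nabla$ lifts to the germ $S_k=-\sum_{j<k}y_j$, which is also killed by $\nabla$. So $\cN$ is $G$-stable, and
\[
\mathfrak u\subset\Hom(\cV,\cN)\oplus\Hom(\cV,\cC).
\]
These two irreducible $G_0$-modules have different determinants on $T$. Hence $\mathfrak u$ is a sum of some of them. Without the first, $\cV\oplus\cC$ would be $G$-stable, contradicting Lemma~\ref{sub}. Without the second, $\cV\oplus\cN$ would be $G$-stable, contradicting Lemma~\ref{nonsplit}. So the inclusion is an equality.

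Let $\cN\ne0$ and $d>0$, so that $d=a$. Then $\cC$ and $\cV\oplus\cC$ are $G$-stable, and
\[
\mathfrak u\subset\Hom(\cN,\cV)\oplus\Hom(\cV,\cC)\oplus\Hom(\cN,\cC).
\]
These three irreducible $G_0$-modules are pairwise nonisomorphic. Indeed, only the third has no steep weight. If $a\ge2$, the first has a flat weight and the second has none. If $a=1$, the matrix of $\nabla$ on $V$, in the coordinates $y_{m-1},\dots,y_{m+b-1}$, has trace
\[
t=\frac{[b=1]\,x-p_{1-b}}{q\,p_{-b}},
\]
while the matrix of $\nabla$ on $\K\one$ is $1/q$. The first two modules have the same determinant on $T$ only if $2t=b/q$. This is impossible, because $p_{1-b}\ge0$ and $p_{-b}>0$.

So $\mathfrak u$ is again a sum of some of the summands. Without the first, $\cN\oplus\cC$ would be $G$-stable, contradicting Lemma~\ref{sub}. Without the second, $\cV$ would be $G$-stable, contradicting Lemma~\ref{nonsplit}. The third is the bracket of the first two. So the inclusion is an equality.

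In every case, $\mathfrak u$ supplies all blocks of $\Hom(\cW,\cE/\cW)$ except the one between $\st$ and $\cV_{\rm fl}$.

\smallskip
\emph{Step 2: the reductive part.} It remains to show that $\st$ and $\cV_{\rm fl}$ have open $G_0$-orbits in their Grassmannians of subspaces of $\cV$. The image of $G_0$ in $GL(\cV)$ is the Galois group of the nontrivial composition factor of $V$. Katz's theorem applies to it, by~\eqref{C} and Lemma~\ref{slopes}. The claim is clear if $\cV_{\rm fl}=0$ or if the derived group is $SL$. So we may assume that $\ell$ is even.

Let $H$ be the element of the Lie algebra of $T$ attached to $\alpha=1+|d|/\ell$, restricted to $\cV$. It is semisimple, with kernel $\cV_{\rm fl}$ and image $\st$. Its trace is zero, so it lies in the derived algebra. Moreover $\gamma H\gamma^{-1}=\zeta H$ for a primitive $\ell$th root of unity $\zeta$.

This excludes the last family in Katz's theorem. The invariant polynomials of those Lie algebras are generated in degrees $2$, $3$ and $4$. With $\zeta$ of order $6$, they would all vanish at $H$, and $H$ would be nilpotent.

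The other groups preserve a nondegenerate bilinear form, for which $H$ is skew-adjoint. So $\cV_{\rm fl}$ and $\st$ are nondegenerate, and are orthogonal complements of each other. It suffices to check that the group is transitive on the nondegenerate subspaces of dimension $\dim\cV_{\rm fl}$, since these form an open set.

For $SO$ and $Sp$, this is Witt's theorem. For $G_2$ the dimension is $1$, and $G_2$ is transitive on the unit vectors of $\C^7$. For ${\rm Spin}_7$ the dimension is $2$. This group is transitive on the unit vectors of $\C^8$ with stabilizer $G_2$, and hence on orthonormal pairs. This proves~\eqref{onto}.
\end{proof}

\section{A short catalog}

Table~\ref{tab} applies the two theorems to several ECO-systems. When only the rule for large $k$ is listed, the conclusion holds for every axiom and every choice of the remaining rules, provided that infinitely many labels occur. Theorem~\ref{hol} accounts for the five examples of~\cite[\S4.2]{six}. It also shows that System~(2.h) of that paper, proved there to be transcendental, is not holonomic.

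\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
System & Nature of $F(z)$ & Reason\\ \hline
$(k)\leadsto(1)(2)\cdots(k-1)(k+1)$ & algebraic & no heavy jump\\
$(k)\leadsto(2)^{k-2}(k-1)(k+1)$ & algebraic & no heavy jump\\ \hline
$(k)\leadsto(k+1)^{k-1}(k+2)$ & holonomic & (a)\\
$(k)\leadsto(k-1)^{k-1}(k+1)$ for all $k\ge1$ & holonomic & (b), $d=-1$\\
Example~\ref{ex:two} with $(1)\leadsto(1)$ & holonomic & (b), $d=1$\\ \hline
Example~\ref{ex:two} with $(1)\leadsto(2)$ & not holonomic & not transparent\\
$(k)\leadsto(2)(3)(k+2)^{k-2}$ for all $k\ge2$, System (2.h) & not holonomic & live reset\\
$(k)\leadsto(k-1)(k)^{k-2}(k+1)$ & not holonomic & $d=0$\\
$(k)\leadsto(k-1)(k+1)^{k-2}(k+2)$ & not holonomic & $d=1$, $a=2$, $b=1$\\
$(k)\leadsto(k-2)^{k-1}(k+1)$ & not holonomic & $d=-2$\\ \hline
\end{tabular}
\caption{Some polynomial ECO-systems. Only the first two are algebraic.}\label{tab}
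\end{table}

One family of polynomial ECO-systems is not decided here: the heavy systems with backward jumps and $\gcd(\ell,d)>1$, such as $(k)\leadsto(k-2)(k+1)(k+2)^{k-2}$. They are transcendental by Theorem~\ref{alg}. Hypothesis~\eqref{C} was used only for the irreducibility of the steep part and for Katz's theorem. We expect Theorem~\ref{hol} to hold whenever the jumps have greatest common divisor $1$, but we have not proved this.

\end{document}
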